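\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Non-Oscillation Principle without Complete Orbits\\ or Uniform Transients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu and Wang proved that a complete orbit in $\RR^N$ cannot oscillate if the flow preserves a cone order after a fixed transient $t_*$. We prove the Non-oscillation Principle for every trajectory, complete or not, of a local flow on any ordered space, assuming only that each ordered pair eventually stays ordered. If instead the order is only known to be preserved after a fixed time $t_*$, as long as the solutions exist, then one interval of any oscillation must reach into the last $2t_*$ units of time before the trajectory escapes, and the constant $2$ is optimal. We deduce the non-ordering of limit sets under either hypothesis. In dimension three, the Kupka--Smale condition implies the Morse--Smale conditions without strong monotonicity. The Poincar\'e--Bendixson Theorem holds without completeness, but it fails for competitive systems with a non-uniform transient.
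\end{abstract}

\section{Introduction}

Cooperative and competitive systems are the differential equations in $\RR^N$ whose Jacobian matrices have, respectively, nonnegative and nonpositive entries off the diagonal. On a convex domain, the former preserve the componentwise order in forward time and the latter in backward time. The theory built on this fact is presented in \cite{HS05,S95}.

Hirsch \cite{H85} also considered flows for which the order is restored after a delay: $x\le y$ implies $\phi_t(x)\le\phi_t(y)$ for all $t\ge t_*$. Such a flow is called \emph{eventually cooperative}, and its time reversal \emph{eventually competitive}. These flows arise from regular and singular perturbations of irreducible cooperative and competitive vector fields \cite{H85,N19,WS08}, and also in models that are not perturbative \cite{SM18}.

In the linear theory, a common transient $t_*$ is the strongest of three conditions. Daners, Gl\"uck and Kennedy \cite{DGK16} distinguish this \emph{uniform} eventual positivity from \emph{individual} eventual positivity, where the transient depends on the initial value. Gl\"uck and H\"olz \cite{GH23} consider in addition a \emph{weak} version, where it also depends on a positive functional used to test the order. They show that the three notions differ already in finite dimensions.

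The long-time behavior of monotone systems is governed by the non-ordering of limit sets. To obtain it in both directions of time one uses the following statement, in which an interval $[a,b]$ is \emph{increasing} for a trajectory $x(\cdot)$ if $x(a)<x(b)$, and \emph{decreasing} if $x(a)>x(b)$.

\vskip 2mm
\noindent$\bullet$ (Non-oscillation Principle). \emph{No trajectory has an increasing interval as well as a decreasing interval.}
\vskip 2mm

For $t_*=0$ and disjoint intervals there are two classical proofs. One is due to Ito (see \cite[Proposition 2.5]{H82}), and the other is Hirsch's continuation argument \cite[Lemma 6.1]{H88}. Both translate ordered pairs by arbitrarily short times. Niu and Wang \cite[Theorem 2.1]{NW} modified the continuation argument so as to allow $t_*>0$. Their theorem is, to our knowledge, the best available for eventually cooperative or competitive systems. It is set in a $p$-convex open subset of $\RR^N$, and it assumes both a uniform transient and a complete orbit.

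Completeness is a real restriction. For the $\omega$-limit sets of a competitive system the order has to be transported backward in time. But backward orbits of dissipative systems often blow up, as they do for $\dot x=x(1-x)$ with $x>1$, or leave the region where eventual competitiveness is known (see Remark \ref{R:pert}). The proof in \cite{NW} follows the orbit for a length of time that is not bounded in terms of $t_*$, so it does not apply to them.

In Section 2 we prove the following for local flows on any space with a closed partial order (Theorem \ref{T:main}, which also covers semiflows).
\begin{itemize}
\item Under the individual hypothesis, the principle holds for every trajectory, complete or not. In an ordered Banach space the weak hypothesis suffices.
\item Under the uniform hypothesis, which says nothing about pairs that escape before time $t_*$, the principle holds on the part $t\le\beta-2t_*$ of a trajectory with escape time $\beta\le\infty$.
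\end{itemize}
Either statement contains the theorem of Niu and Wang. The constant $2$ cannot be lowered, even for smooth vector fields on convex domains (Theorem \ref{T:sharp}). On order-convex domains of $\RR^N$ the optimal constant is $1$ (Corollary \ref{C:oc}).

The proof does not push the two intervals far along the orbit. It aligns their right endpoints and runs the Euclidean algorithm on their lengths. Each subtraction appears to cost a further transient, but all of them can be carried out in one fixed window of time. The subtraction of one interval from another is implicit in Ito's argument, and the Euclidean algorithm is a familiar route to the periodicity theorem of Fine and Wilf \cite{FW65}. The case $\beta=\infty$ is a variant of a known fact on pairs of functional inequalities for real functions; see \cite{KM05}. The main point here is the case $\beta<\infty$.

In Section 3 we draw the consequences for limit sets. Their non-ordering holds under each of the hypotheses. So does the implication from the Kupka--Smale condition to the Morse--Smale conditions in dimension three, which in \cite[Theorem 3.6]{NW} requires uniform eventual \emph{strong} monotonicity. The Poincar\'e--Bendixson Theorem \cite[Theorem 3.4]{NW} extends to incomplete flows with a uniform transient. Without uniformity it remains true for $\omega$-limit sets of cooperative systems, and we show that it is false for those of competitive systems.

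\section{Non-oscillation Principle, its Proof and its Sharpness}

An \emph{ordered space} is a topological space $X$ with a partial order $\le$ whose graph is closed in $X\times X$. We write $x<y$ if $x\le y$ and $x\ne y$. The main example is a subset of a real Banach space $E$ with a \emph{cone} $C$, that is, a closed convex cone with $C\cap(-C)=\{0\}$. Then $x\le y$ means $y-x\in C$, and $x\ll y$ means $y-x\in\Int C$. The cone is \emph{solid} if $\Int C\neq\emptyset$. Let $C^*$ be the set of continuous linear functionals that are nonnegative on $C$. By the Hahn--Banach theorem, $x\le y$ if and only if $\ell x\le\ell y$ for all $\ell\in C^*$.

A \emph{local semiflow} $\phi$ assigns to each $x\in X$ an escape time $T(x)\in(0,\infty]$ and a continuous curve $\phi_t(x)$, $0\le t<T(x)$, such that $\phi_0(x)=x$, $T(\phi_s(x))=T(x)-s$ and $\phi_t\circ\phi_s=\phi_{t+s}$. For a local flow the maps $\phi_t$ are injective. A \emph{trajectory} is a map $x(\cdot)$, defined on an interval with right endpoint $\beta\le\infty$, such that
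\[
T(x(s))=\beta-s\quad\text{and}\quad x(s+t)=\phi_t(x(s))\ \text{ for }0\le t<\beta-s .
\]
In particular, a trajectory with $\beta<\infty$ is injective.

Put $T(x,y)=\min\{T(x),T(y)\}$. The phrase ``for $t$ near $T$'' means ``for all $t$ in some interval $(t_0,T)$ with $t_0<T$'', also when $T=\infty$. We call $\phi$ \emph{uniformly}, \emph{individually} or \emph{weakly eventually cooperative} if it has the corresponding property below.
\begin{itemize}
\item[(U)] There is $t_*\ge0$ such that $\phi_t(x)\le\phi_t(y)$ whenever $x\le y$ and $t_*\le t<T(x,y)$.
\item[(I)] Whenever $x\le y$, one has $\phi_t(x)\le\phi_t(y)$ for $t$ near $T(x,y)$.
\item[(W)] $X$ lies in a Banach space ordered by a cone $C$, and whenever $x\le y$ and $\ell\in C^*$, one has $\ell\phi_t(x)\le\ell\phi_t(y)$ for $t$ near $T(x,y)$.
\end{itemize}
In a Banach space (I) implies (W). Property (U) implies (I) if $t_*=0$ or if all escape times are infinite. A local flow is \emph{eventually competitive} in one of these senses if its time reversal is eventually cooperative in that sense. The results of this section carry over to such flows by reversing time.

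\begin{thm}[Non-oscillation Principle]\label{T:main}
Let $x(\cdot)$ be a trajectory of a local semiflow $\phi$ on an ordered space, and suppose that
\[
x(a)\le x(b),\qquad x(c)\ge x(d),\qquad A=b-a>0,\qquad B=d-c>0 .
\]
Assume that either
\begin{itemize}
\item[\rm(i)] $\phi$ satisfies {\rm(I)} or {\rm(W)}; or
\item[\rm(ii)] $\phi$ satisfies {\rm(U)}, and $\max\{b,d\}\le\beta-2t_*$.
\end{itemize}
Then $\beta=\infty$, and $x(s+A)=x(s)=x(s+B)$ for all large $s$.

Consequently, if the maps $\phi_t$ are injective, then under {\rm(I)} or {\rm(W)} no trajectory has both an increasing and a decreasing interval, and under {\rm(U)} no trajectory has two such intervals in $(-\infty,\beta-2t_*]$.
\end{thm}

The two intervals may overlap. The arithmetic part of the proof is the following lemma.

\begin{lem}\label{L:euclid}
Let $A\in P\subset(0,A]$ and $B\in Q\subset(0,B]$. Suppose that for all $p\in P$ and $q\in Q$,
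\begin{equation}\label{E:rule}
p>q\ \Longrightarrow\ p-q\in P,\qquad\quad q>p\ \Longrightarrow\ q-p\in Q .
\end{equation}
Then either $A$ and $B$ are integer multiples of some $g\in P\cap Q$, or $P$ is dense in $(0,A]$ and $Q$ is dense in $(0,B]$.
\end{lem}

\begin{proof}
Start from $(p_0,q_0)=(A,B)$ and repeatedly subtract the smaller entry from the larger. This gives pairs $(p_n,q_n)\in P\times Q$. If $p_n=q_n=g$ for some $n$, the first alternative holds.

Otherwise the process never stops. A fixed positive number can be subtracted only finitely often, so each of the two entries is the smaller one infinitely often. The amounts subtracted have sum at most $A+B$, and both sequences are nonincreasing. Hence $p_n\to0$ and $q_n\to0$. By \eqref{E:rule}, $P$ contains all positive numbers of the form $A-kq_n$, and $Q$ all positive numbers of the form $B-kp_n$, where $k=0,1,2,\dots$. This proves the density.
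\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\LL=C^*$ under (W), and let $\LL$ consist of the identity map of $X$ under (I) or (U). We first observe that, for any two $X$-valued functions $u,v$,
\begin{equation}\label{E:baire}
\begin{gathered}
\text{if for each $\ell\in\LL$ one has $\ell u(s)=\ell v(s)$ for $s$ near $\beta$,}\\
\text{then $u(s)=v(s)$ for $s$ near $\beta$.}
\end{gathered}
\end{equation}
Only the case $\LL=C^*$ needs proof. Let $s_n\uparrow\beta$, and let $Y_n$ be the closed subspace of $E^*$ annihilating $u(s)-v(s)$ for all $s\in[s_n,\beta)$. These subspaces cover the complete metric space $C^*$. By Baire's theorem, some $Y_n\cap C^*$ has an interior point $\ell_0$ relative to $C^*$. For any $\ell\in C^*$ we get $\ell_0+\varepsilon\ell\in Y_n$ for small $\varepsilon>0$, so $\ell\in Y_n$. Since $C^*$ separates points, \eqref{E:baire} follows.

\vskip 2mm
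\emph{Case 1: $\beta<\infty$, and {\rm(I)} or {\rm(W)} holds.} Define
\begin{align*}
P&=\{p\in(0,A]:\ \text{for each }\ell\in\LL,\ \ \ell x(s-p)\le\ell x(s)\text{ for $s$ near $\beta$}\},\\
Q&=\{q\in(0,B]:\ \text{for each }\ell\in\LL,\ \ \ell x(s)\le\ell x(s-q)\text{ for $s$ near $\beta$}\}.
\end{align*}
The hypothesis, applied to the two given pairs, shows that $A\in P$ and $B\in Q$. Let $p\in P$ and $q\in Q$. For each $\ell$ we have $\ell x(s-p)\le\ell x(s-q)$ for $s$ near $\beta$. Letting $s\to\beta$ gives
\begin{equation}\label{E:end}
x(\beta-p)\le x(\beta-q).
\end{equation}
The smaller escape time of these two points is $r=\min\{p,q\}$. Apply the hypothesis to them and write $s=\beta-r+t$. For each $\ell$ we obtain
\[
\ell x(s+r-p)\le\ell x(s+r-q)\quad\text{for $s$ near $\beta$}.
\]
This is \eqref{E:rule}, so Lemma \ref{L:euclid} applies.

If there is $g\in P\cap Q$, then $x(s-g)=x(s)$ for $s$ near $\beta$, by \eqref{E:baire}. If $P$ and $Q$ are dense, then \eqref{E:end} extends by continuity to all $p,q\in(0,\min\{A,B\}]$. Exchanging $p$ and $q$ shows that $x(\cdot)$ is constant on $[\beta-\min\{A,B\},\beta)$. Both conclusions contradict the injectivity of $x(\cdot)$. So this case does not occur.

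\vskip 2mm
\emph{Case 2: $\beta<\infty$, and {\rm(ii)} holds.} By Case 1 we may assume $t_*>0$. Let $s_0=\beta-t_*$ and $J=[s_0,\beta)$, and now define
\begin{equation}\label{E:PQ}
\begin{aligned}
P&=\{p\in(0,A]:\ x(s-p)\le x(s)\text{ for all }s\in J\},\\
Q&=\{q\in(0,B]:\ x(s)\le x(s-q)\text{ for all }s\in J\}.
\end{aligned}
\end{equation}
For $s\in J$ both $s-b$ and $s-d$ are at least $t_*$. Hence (U) gives $A\in P$ and $B\in Q$. If $p\in P$ and $q\in Q$, then
\begin{equation}\label{E:window}
x(s-p)\le x(s-q)\quad\text{for all }s\in J .
\end{equation}
With $r=\min\{p,q\}$, we claim that
\begin{equation}\label{E:shift}
x(s+r-p)\le x(s+r-q)\quad\text{for all }s\in J .
\end{equation}
If $s+r<\beta$, this is \eqref{E:window} at the point $s+r\in J$. If $s+r\ge\beta$, then $t=s+r-s_0$ satisfies
\[
t_*\le t<\beta-s_0+r=T\big(x(s_0-p),x(s_0-q)\big),
\]
and \eqref{E:shift} follows by applying $\phi_t$ to \eqref{E:window} at the point $s_0$.

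Thus \eqref{E:rule} holds again. If there is $g\in P\cap Q$, then $x(s-g)=x(s)$ on $J$. If $P$ and $Q$ are dense, then \eqref{E:window} shows that $x(\cdot)$ is constant on $[s-\min\{A,B\},s)$ for every $s\in J$, and hence on $J$. Both conclusions contradict injectivity, so this case does not occur either.

\vskip 2mm
\emph{Case 3: $\beta=\infty$.} Fix $\ell\in\LL$ and let $f(s)=\ell x(s)$. Under each hypothesis there is $s_0\ge\max\{b,d\}$ such that $f(s-A)\le f(s)\le f(s-B)$ on $J=[s_0,\infty)$. Define $P$ and $Q$ by \eqref{E:PQ}, with $f$ in place of $x$. Since $s+r\in J$ for every $s\in J$, \eqref{E:shift} now follows directly from \eqref{E:window}. As in Case 2, either $f$ is constant on $J$, or it has on $J$ a period $g$ of which $A$ and $B$ are multiples. So $f(s+A)=f(s)=f(s+B)$ on $J$. By \eqref{E:baire}, the same equalities hold for $x(\cdot)$ and all large $s$.

Finally, for large $t$ we have obtained $\phi_t(x(a))=\phi_t(x(b))$. If $\phi_t$ is injective, then $x(a)=x(b)$, and $[a,b]$ is not increasing.
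\end{proof}

\begin{rmk}
The last assertion needs injectivity. Let $X$ be any smooth compact arc in $\RR^2$, and let points move along it with unit speed and stop at its end. Then $\phi_t$ is constant for large $t$, so (U) and (I) hold however much the arc oscillates.
\end{rmk}

The proof of (ii) spends one transient on aligning the intervals and another on the window $J$. Both are necessary.

\begin{thm}[Sharpness]\label{T:sharp}
Let $C$ be a solid cone in $\RR^N$, $N\ge5$, and let $0<\kappa<2$. There is a smooth vector field on a convex open set $X\subset\RR^N$ whose local flow satisfies {\rm(U)} with $t_*=1$, and which has a trajectory with
\[
x(c)\gg x(d),\qquad x(a)\ll x(b),\qquad c<d<a<b\le\beta-\kappa .
\]
Moreover, $\phi_t(x)\ll\phi_t(y)$ whenever $x<y$ and $1\le t<T(x,y)$.
\end{thm}

\begin{proof}
Choose linear coordinates $\xi=(\xi_w,\xi_q,\xi_z,\xi_h)\in\RR\times\RR^{N-3}\times\RR\times\RR$ and $\rho>0$ such that $\ee=(0,0,0,1)\in\Int C$ and $\xi_h\ge\rho|\xi|$ on $C$. Put $\eta=(2-\kappa)/8\in(0,1/4)$.

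\vskip 2mm
\emph{Step 1: the trajectory.} Let $V:\RR\to\RR^{N-3}$ be a smooth curve with $V'\ne0$ whose only self-intersections are the two double points
\[
V(-1)=V(2\eta),\qquad V(3\eta)=V(4\eta).
\]
A plane curve with two successive loops will do. For parameters $\varepsilon,k>0$, take a smooth function $H$ with $H(s)=\varepsilon s^2$ for $s\le1$ and $H(s)=k(s-3)$ for $s\ge1+\eta$. Set
\[
\Gamma(s)=\big(\varepsilon^2s,\,V(s),\,0,\,H(s)\big),\qquad m(s)=\frac{H'(s)V'(s)}{|V'(s)|^2}.
\]
For small $\varepsilon$, independently of $k$, the following hold:
\begin{itemize}
\item[(a)] $|m|\le\rho/2$ on $[-2,1]$;
\item[(b)] $\Gamma(-1)\gg\Gamma(2\eta)$ and $\Gamma(3\eta)\ll\Gamma(4\eta)$;
\item[(c)] if $u,v\in[-2,1]$ are distinct and $\Gamma(u)\le\Gamma(v)$, then $u\ge\eta$, and either $v>u$ or $v\le u-1$.
\end{itemize}
Assertion (a) is clear. The two differences in (b) are $\varepsilon(1-4\eta^2)\ee+O(\varepsilon^2)$ and $7\varepsilon\eta^2\ee+O(\varepsilon^2)$. In the situation of (c),
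\[
\rho|V(v)-V(u)|\le\varepsilon(v^2-u^2)\le4\varepsilon|v-u| .
\]
The quotient $|V(v)-V(u)|/|v-u|$ extends continuously to $[-2,1]^2$. On the compact subset where $v^2\ge u^2$, it vanishes only at $(u,v)=(3\eta,4\eta)$ and $(2\eta,-1)$. So for small $\varepsilon$ the pair $(u,v)$ is close to one of these two points, and (c) follows.

Fix such an $\varepsilon$. For large $k$ we have $\Gamma(u')\ll\Gamma(v')$ whenever $u'\in[1+\eta,2]$ and $v'\in[-2,1]\cup(u',2]$. Indeed, consider $\Gamma(v')-\Gamma(u')$ if $v'\le1$, and $(\Gamma(v')-\Gamma(u'))/(v'-u')$ if $v'>u'$. The last component of this vector is at least $k$, and the others are bounded independently of $k$. Fix such a $k$. Together with (c), this gives
\begin{equation}\label{E:far}
\Gamma(u)<\Gamma(v)\ \Longrightarrow\ \Gamma(u+t)\ll\Gamma(v+t)\qquad(t\ge1,\ \ u,v\in[-2,2-t]).
\end{equation}

\emph{Step 2: the flow.} For $y=(y_q,y_z,y_h)\in\RR^{N-1}$ let
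\[
\Psi(s,y)=\Gamma(s)+\big(0,\,y_q,\,y_z,\,y_h+\langle m(s),y_q\rangle\big).
\]
This is a diffeomorphism of $\RR\times\RR^{N-1}$ onto $\RR^N$. Each $(N-1)\times(N-1)$ matrix $G$ defines a smooth flow on $\RR^N$ by
\[
\Phi_t(\Psi(s,y))=\Psi(s+t,e^{tG}y).
\]
We want to have
\begin{equation}\label{E:near}
D\Phi_t(\Gamma(u))\,\xi\in\Int C\qquad(\xi\in C,\ \ |\xi|=1,\ \ t\ge1,\ \ u\in[-2,2-t]).
\end{equation}
Write $\xi=D\Psi(u,0)(\sigma,y)$. Since $\langle m,V'\rangle=H'$, we find from (a) that
\[
y_h=\xi_h-\langle m(u),\xi_q\rangle\ge\rho/2 .
\]
For $G=\operatorname{diag}(0,\dots,0,\lambda)$,
\[
D\Phi_t(\Gamma(u))\,\xi=(e^{\lambda t}-1)\,y_h\,\ee+D\Psi(u+t,0)(\sigma,y),
\]
and the last term is bounded independently of $\lambda$. So \eqref{E:near} holds when $\lambda$ is large. By compactness it also holds for all nearby matrices.

Among these, choose $G$ so that the linear forms $y\mapsto(G^jy)_z$, $0\le j\le N-2$, are independent. This is possible because their determinant is a polynomial in $G$ which does not vanish at a cyclic permutation matrix. Then
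\[
\|y\|=\max_{0\le t\le1}|(e^{tG}y)_z|
\]
is a norm on $\RR^{N-1}$.

\vskip 2mm
\emph{Step 3: the domain.} Let $\phi$ be the local flow induced by $\Phi$ on the convex open set
\[
X_\delta=\{\xi:|\xi_w|<2\varepsilon^2,\ |\xi_z|<\delta\}=\Psi\big(\{|s|<2,\ |y_z|<\delta\}\big).
\]
The curve $\Gamma|_{(-2,2)}$ is a trajectory with $\beta=2$. By (b) it has the required intervals, because $4\eta\le2-\kappa$. Note also that $\|y\|<\delta$ whenever $\Psi(s,y)$ has escape time greater than $1$.

We claim that the last assertion of the theorem, and hence (U), holds for small $\delta$. If not, there are $\delta_n\to0$, points $x_n<x_n'$ in $X_{\delta_n}$, and times $1\le t_n<T(x_n,x_n')$ such that
\[
\Phi_{t_n}(x_n')-\Phi_{t_n}(x_n)\notin\Int C .
\]
Along a subsequence, $t_n\to t\ge1$, $x_n\to\Gamma(u)$ and $x_n'\to\Gamma(v)$, where $u,v\in[-2,2-t]$. If $u\ne v$, this contradicts \eqref{E:far}. If $u=v$, we may assume that $(x_n'-x_n)/|x_n'-x_n|\to\xi\in C$. Then
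\[
\frac{\Phi_{t_n}(x_n')-\Phi_{t_n}(x_n)}{|x_n'-x_n|}\longrightarrow D\Phi_t(\Gamma(u))\,\xi ,
\]
which contradicts \eqref{E:near}.
\end{proof}

A set $X\subset\RR^N$ is \emph{order-convex} if $x,z\in X$ and $x\le y\le z$ imply $y\in X$. On such sets one transient is enough.

\begin{cor}\label{C:oc}
Let $\phi$ be generated by a locally Lipschitz vector field on an order-convex open set $X\subset\RR^N$, and assume {\rm(U)}. Then no trajectory has both an increasing and a decreasing interval in $(-\infty,\beta-t_*)$. Here $t_*$ cannot be replaced by $\kappa t_*$ with $\kappa<1$.
\end{cor}

\begin{proof}
Suppose there are such intervals, of lengths $A$ and $B$. By Theorem \ref{T:main}, $\beta<\infty$. By (U), $x(s-A)\le x(s)\le x(s-B)$ for $s$ near $\beta$. Hence $x(s)$ stays bounded as $s\to\beta$, and its accumulation points lie between $x(\beta-A)$ and $x(\beta-B)$. They therefore belong to $X$, which is impossible at a finite escape time.

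For the last assertion, order $\RR^2$ by the cone $\{|x_1|\le x_2\}$ and consider $\dot x_1=1+x_1^2$, $\dot x_2=2(1+x_1^2)\cos x_1$. Every maximal solution lives on an interval of length $\pi$, so (U) holds vacuously with $t_*=\pi$. The solution with $x_2=2\sin x_1$ has increasing and decreasing intervals arbitrarily close to the left end of its interval of existence.
\end{proof}

\section{Consequences: Limit Sets, Poincar\'e--Bendixson Theorem and Structural Stability}

Throughout this section, $C\subset\RR^N$ is a solid cone and $\phi$ is the local flow of a locally Lipschitz vector field $F$ on an arbitrary open set $X\subset\RR^N$. Our standing assumption is that
\begin{center}
\emph{$\phi$ or its time reversal satisfies {\rm(U)} or {\rm(W)}.}
\end{center}
This includes (I). A \emph{limit set} is the $\omega$-limit set of a solution defined for all $t\ge0$, or the $\alpha$-limit set of a solution defined for all $t\le0$. Nothing is assumed about the other half of the orbit. We speak of a \emph{compact limit set} if the half-orbit has compact closure in $X$. A \emph{cycle} is a nonconstant periodic orbit.

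\begin{thm}[Non-ordering of limit sets]\label{T:nonorder}
No two points of a limit set are related by $\ll$, and no two points of a cycle are related by $<$.
\end{thm}

\begin{proof}
Reversing time if necessary, assume that $\phi$ satisfies (U) or (W). Let $y\ll z$ lie in a limit set of $x(\cdot)$. There are $a<b<d$ with $x(a),x(d)$ so close to $y$, and $x(b)$ so close to $z$, that $[a,b]$ is increasing and $[b,d]$ is decreasing. Under (U) we can also arrange $d\le\beta-2t_*$: for an $\omega$-limit set $\beta=\infty$, and for an $\alpha$-limit set $d$ can be taken arbitrarily negative. This contradicts Theorem \ref{T:main}.

On a cycle of period $\tau$, two related points can be written as $x(a)<x(b)$ with $a<b<a+\tau$. Then $[b,a+\tau]$ is decreasing, and the same theorem applies.
\end{proof}

We recall Hirsch's reduction of dimension \cite{H82} (see also \cite[Chapter 3]{S95}). Fix a unit vector $v\in\Int C$, and let $\Theta$ be the orthogonal projection onto $v^\perp$. Let $K\subset X$ be a compact invariant set with no two points related by $\ll$. If $C$ contains the ball of radius $\rho$ about $v$, then
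\[
\rho\,|\langle y-z,v\rangle|\le|\Theta y-\Theta z|\qquad(y,z\in K),
\]
since otherwise $y-z\in\pm\Int C$. Thus $\Theta|_K$ has a Lipschitz inverse, and $\Theta\circ F\circ(\Theta|_K)^{-1}$ extends to a Lipschitz vector field on $v^\perp\cong\RR^{N-1}$. The map $\Theta$ conjugates $\phi$ on $K$ to the flow $\psi$ of this field on $\Theta(K)$. By Theorem \ref{T:nonorder}, this applies to every compact limit set.

A nonempty compact invariant set $K$ is \emph{chain transitive} if for all $y,z\in K$ and $\varepsilon,\tau>0$ there are points $y=y_0,y_1,\dots,y_n=z$ of $K$, $n\ge1$, and times $t_i\ge\tau$ with $|\phi_{t_i}(y_i)-y_{i+1}|<\varepsilon$. Compact limit sets are connected and chain transitive \cite{C78}. A compact invariant set is \emph{isolated} if it is the largest invariant set in some neighborhood of itself.

The next lemma collects known facts, which we prove in the form needed here. Part (i) is due to Conley \cite{C78}, part (ii) is of Butler--McGehee type \cite{HSZ01}, and for part (iii) compare \cite{BH95}.

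\begin{lem}\label{L:chain}
Let $K$ be chain transitive.
\begin{itemize}
\item[\rm(i)] Let $D\subset K$ be nonempty, compact and positively invariant. If $\phi_\tau(D)$ lies in the interior of $D$ relative to $K$ for some $\tau>0$, then $D=K$.
\item[\rm(ii)] If $\Lambda\subsetneq K$ is a nonempty isolated invariant set, then $\alpha(y)\subset\Lambda$ for some $y\in K\setminus\Lambda$.
\item[\rm(iii)] Let $N=3$, and let no two points of $K$ be related by $\ll$. Then each $\psi$-orbit in $\Theta(K)$ meets each transversal segment in at most one point. If $y\in K$ is not on a cycle, then $\alpha(y)$ and $\omega(y)$ consist of equilibria.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\phi_t(D)\subset\phi_\tau(D)$ for $t\ge\tau$. So for small $\varepsilon$, a chain that starts in $D$ cannot leave $D$.

(ii) Choose a compact neighborhood $U\ne K$ of $\Lambda$ in $K$ whose largest invariant subset is $\Lambda$. If the assertion fails, every point whose negative orbit lies in $U$ belongs to $\Lambda$. Let $D$ be the compact, positively invariant set of points whose positive orbit lies in $U$.

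This set is a neighborhood of $\Lambda$ in $K$. Otherwise there are points $y_n$ approaching $\Lambda$ which first reach the relative boundary of $U$ at times $t_n\to\infty$. An accumulation point of $\phi_{t_n}(y_n)$ would then lie outside $\Lambda$ and have its negative orbit in $U$. As $t\to\infty$, the compact sets $\phi_t(D)$ decrease to $\Lambda$. So (i) gives $D=K$, a contradiction.

(iii) Suppose that an orbit in $\Theta(K)$ has consecutive intersections $y_1\ne y_2=\psi_\tau(y_1)$ with a transversal segment, where $\tau>0$. The arc of the orbit and the subsegment between $y_1$ and $y_2$ form a Jordan curve. As in the classical Poincar\'e--Bendixson argument, the closure $R$ of one complementary component is positively invariant, and $\psi_t(y_1)\notin R$ for small $t<0$. Every point of $\partial R$ enters $\Int R$ within time $\tau+1$, so $\psi_{\tau+1}(R)\subset\Int R$. Thus $D=K\cap\Theta^{-1}(R)$ contradicts (i).

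If $\alpha(y)$ or $\omega(y)$ contains a point $z$ that is not an equilibrium, then the orbit of $\Theta y$ crosses a transversal segment through $\Theta z$ at infinitely many times. It always does so at the same point, so $y$ lies on a cycle.
\end{proof}

\begin{thm}[Poincar\'e--Bendixson Theorem]\label{T:PB}
Let $N=3$, and let $L$ be a compact limit set without equilibria. Then $L$ is a union of cycles. It is a single cycle in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\phi$ is uniformly eventually cooperative or competitive;
\item[\rm(ii)] $\phi$ is weakly eventually cooperative and $L$ is an $\omega$-limit set, or $\phi$ is weakly eventually competitive and $L$ is an $\alpha$-limit set.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{T:nonorder} and Lemma \ref{L:chain}(iii). For the second we use the crossing argument of \cite{H90,S95}, in the form given in \cite{NW}. We may assume that $\phi$ is cooperative in the relevant sense. Let $L$ be a limit set of $x(\cdot)$, and suppose that it contains more than one cycle.

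Since $L$ is connected, some point of $L$ is a limit of points lying on infinitely many different cycles. Hence there are cycles $\gamma_0,\dots,\gamma_4$ in $L$ whose projections cross a common transversal segment, in this order. Each crosses it in just one point. So for $i=1,2,3$, the Jordan curve $\Theta(\gamma_i)$ separates $\Theta(\gamma_0)$ from $\Theta(\gamma_4)$.

Fix such an $i$. The trajectory repeatedly approaches both $\gamma_0$ and $\gamma_4$. Therefore $\Theta x(t_k)=\Theta z_k$ for some points $z_k\in\gamma_i$ and times $t_k$, where $t_k\to\infty$ for an $\omega$-limit set and $t_k\to-\infty$ for an $\alpha$-limit set. Along a subsequence, either $x(t_k)\le z_k$ for all $k$, or $x(t_k)\ge z_k$ for all $k$.

In the first case, we claim that every $y\in L$ satisfies $y\le y'$ for some $y'\in\gamma_i$. If $L$ is an $\omega$-limit set, choose $s_n\to\infty$ such that $x(s_n)\to y$ and $\phi_{s_n-t_1}(z_1)$ converges to some $y'\in\gamma_i$. Either of (U) and (W) gives $\ell y\le\ell y'$ for all $\ell\in C^*$. If $L$ is an $\alpha$-limit set, then (U) holds. For any $s\le0$ we can choose $k$ with $s-t_k\ge t_*$, and obtain $x(s)\le\phi_{s-t_k}(z_k)\in\gamma_i$. The claim follows by compactness of $\gamma_i$. In the second case the same holds with the order reversed.

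Two of the three cycles, say $\gamma_i$ and $\gamma_j$, fall under the same case, say the first. Starting from $y\in\gamma_i$, we find $y'\in\gamma_j$ and $y''\in\gamma_i$ with $y<y'<y''$. This contradicts Theorem \ref{T:nonorder}.
\end{proof}

\begin{rmk}\label{R:pert}
No completeness is required, so in Theorem \ref{T:PB}(i) it is enough to verify (U) on an open neighborhood of $L$. This is the form in which perturbation arguments \cite{H85,N19} naturally provide it.

For instance, let $C=\RR^N_+$, let $X$ be bounded and convex, and let $F_0$ be a $C^1$ irreducible cooperative field near $\overline X$. For small $\tau>0$, the Jacobian matrices of its time-$t$ maps, $\tau\le t\le2\tau$, have positive entries on $\overline X$. The same is true for every field $F$ that is $C^1$-close to $F_0$ on a neighborhood of $\overline X$. These maps preserve the order on $X$, and composing them gives (U) for $F|_X$ with $t_*=\tau$. Reversing time covers perturbations of competitive fields, whether or not backward orbits remain in $X$.
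\end{rmk}

In the case not covered by Theorem \ref{T:PB}(i) and (ii), $L$ need not be a single cycle.

\begin{exa}\label{X:annulus}
\emph{For every solid cone in $\RR^3$ there is a smooth, complete, individually eventually competitive flow which has an annulus of cycles as an $\omega$-limit set.}

Choose linear coordinates $(\zeta,h)\in\mathbb C\times\RR$ such that $(0,1)\in\Int C$ and $h>0$ on $C\setminus\{0\}$. Consider
\[
\dot\zeta=\frac{\zeta}{1+|\zeta|^2}\Big(i-e^{-1/h^2}\cos\log|h|\Big),\qquad \dot h=-he^{-1/h^2},
\]
where the terms containing $e^{-1/h^2}$ are zero at $h=0$. This field is smooth and complete, and $|\dot\zeta|\le1$. (Slow drifts of this kind are familiar from asymptotically autonomous planar equations; see \cite{T94}.)

In reversed time, $h$ solves $h'=g(h)$ with $g(h)=he^{-1/h^2}$. Every nonzero solution of this equation tends to $\pm\infty$, and $g'(h)\to1$ as $|h|\to\infty$. Hence any two distinct solutions separate exponentially. If $x<y$, the $h$-component of $\phi_{-t}(y)-\phi_{-t}(x)$ is therefore positive and grows exponentially, while its $\zeta$-component grows at most linearly. So $\phi_{-t}(x)\ll\phi_{-t}(y)$ for all large $t$.

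In forward time, put $R=\log|\zeta|+|\zeta|^2/2$. For $h>0$ and $\zeta\neq0$,
\[
\dot R=-e^{-1/h^2}\cos\log h=\frac{d}{dt}\sin\log h .
\]
Take a solution with $h>0$ and $R=\sin\log h$. It is bounded for $t\ge0$, $h$ decreases to $0$, and the limit values of $R$ fill $[-1,1]$. The circles about the origin in the plane $h=0$ are cycles. By invariance, the $\omega$-limit set is the whole annulus $\{h=0,\ |R|\le1\}$.
\end{exa}

We turn to structural stability. Let $N=3$, let $F$ be $C^1$, and let $M\subset X$ be a smooth compact three-dimensional manifold with boundary, with $F$ transverse to $\partial M$. As in \cite{H90,NW}, the \emph{Morse--Smale conditions} for $F|_M$ are the following.
\begin{itemize}
\item[(H1)] Each equilibrium and cycle is hyperbolic, and all intersections of their stable and unstable manifolds are transverse.
\item[(H2)] There are only finitely many equilibria and cycles.
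\item[(H3)] Each limit set is a single equilibrium or a single cycle.
\end{itemize}
The field is \emph{Kupka--Smale} if (H1) holds. It is classical that (H1)--(H3) imply structural stability, which in turn implies (H1); see the references in \cite{H90,NW}. Hirsch \cite{H90} proved that (H1) implies (H2) and (H3) for cooperative and competitive fields. Niu and Wang \cite[Theorem 3.6]{NW} proved this for flows which turn $<$ into $\ll$ after a uniform transient. Our standing assumption is enough.

\begin{thm}[Structural stability]\label{T:MS}
If $F|_M$ is Kupka--Smale, then it satisfies the Morse--Smale conditions. Hence both properties are equivalent to structural stability.
\end{thm}

\begin{proof}
By (H1) and compactness, $M$ contains finitely many equilibria. Moreover, each equilibrium and each cycle in $M$ is an isolated invariant set. We \emph{claim that a chain transitive set $K\subset M$ with no two points related by $\ll$ is an equilibrium or a cycle.}

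By Lemma \ref{L:chain}(iii), if $y\in K$ is not on a cycle, then each of the connected sets $\alpha(y)$ and $\omega(y)$ is a single equilibrium. If $K$ contains a cycle $\gamma$, it follows that no $y\in K\setminus\gamma$ has $\alpha(y)\subset\gamma$. So $K=\gamma$ by Lemma \ref{L:chain}(ii).

If $K$ contains no cycle, choose an equilibrium $p\in K$ whose unstable manifold $W^u(p)$ has the least dimension. Suppose $K\ne\{p\}$. Lemma \ref{L:chain}(ii) gives $y\in K\setminus\{p\}$ with $\alpha(y)=\{p\}$, and $\omega(y)$ is an equilibrium $p'\in K$. The manifolds $W^u(p)$ and $W^s(p')$ meet transversely at $y$, and both are tangent to $F(y)\ne0$. Hence $\dim W^u(p)+\dim W^s(p')\ge4$, that is, $\dim W^u(p')<\dim W^u(p)$. This contradiction proves the claim.

Condition (H3) follows from the claim and Theorem \ref{T:nonorder}.

For (H2), suppose that $M$ contains infinitely many distinct cycles $\gamma_n$. Passing to a subsequence, we may assume that they converge in the Hausdorff metric to a compact invariant set $K\subset M$. The relation $\ll$ is open, so by Theorem \ref{T:nonorder} no two points of $K$ are related by it.

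The set $K$ is also chain transitive. Given $y,z\in K$ and $\varepsilon,\tau>0$, take an orbit segment on $\gamma_n$, of duration at least $\tau$, from a point nearest to $y$ to a point nearest to $z$. Cut it into pieces with durations in $[\tau,2\tau]$. Replace its endpoints by $y$ and $z$, and the cut points by nearest points of $K$. The flow is uniformly continuous on the compact set $[0,2\tau]\times(K\cup\bigcup_n\gamma_n)$, so for large $n$ this is a chain of the required kind.

By the claim, $K$ is an equilibrium or a cycle, and hence is isolated. But every neighborhood of $K$ contains all but finitely many of the distinct cycles $\gamma_n$. This contradiction proves (H2).
\end{proof}

\end{document}
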